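\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sd}{\mathcal{S}_d}
\newcommand{\bsa}{\boldsymbol{a}}
\newcommand{\bsj}{\boldsymbol{j}}
\newcommand{\bsk}{\boldsymbol{k}}
\newcommand{\bsl}{\boldsymbol{\ell}}
\newcommand{\bsm}{\boldsymbol{m}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsz}{\boldsymbol{z}}
\newcommand{\bszero}{\boldsymbol{0}}
\newcommand{\bsone}{\boldsymbol{1}}
\DeclareMathOperator{\bmo}{BMO}

\title{A short proof of the sharp discrepancy bounds for infinite sequences in BMO and related function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

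\begin{document}
\maketitle

\begin{abstract}
Dick, Hinrichs, Markhasin and Pillichshammer determined the optimal order of the discrepancy function of infinite sequences in $[0,1)^d$ in BMO and in Besov and Triebel-Lizorkin spaces with dominating mixed smoothness. They also proved an upper bound in exponential Orlicz spaces. We give short proofs of all these results. The upper bounds follow by writing a hat function as an average of indicator functions, whose points are counted with the Chinese remainder theorem. The lower bounds follow by comparing two initial segments of the sequence.
\end{abstract}

\noindent{\em Keywords:} BMO-discrepancy, digit interlacing, Haar coefficients, Orlicz spaces, dominating mixed smoothness\\
{\em MSC 2020:} 11K38, 42C10, 46E30, 46E35

\section{Background}

Let $\Sd=(\bsx_k)_{k\ge0}$ be a sequence in $[0,1)^d$. The discrepancy function of its first $N$ terms is
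\[
D_{\Sd}^N(\bsx)=\frac1N\sum_{k=0}^{N-1}\chi_{[\bszero,\bsx)}(\bsx_k)-x_1\cdots x_d,
\]
where $[\bszero,\bsx)=[0,x_1)\times\dots\times[0,x_d)$ and $\chi_A$ is the indicator function of $A$. We write $\lambda$ for Lebesgue measure, $\|\cdot\|_p$ for the $L_p$-norm and $\langle f,g\rangle=\int fg$. The notation $A\ll B$ means $A\le CB$ with a constant $C$ that may depend on $d$ and, where they occur, on the parameters $p,q,s$.

Building on Roth's method \cite{R54}, Proinov \cite{P86} showed that every sequence satisfies
\begin{equation}\label{proinov}
\|D_{\Sd}^N\|_2\gg N^{-1}(\log N)^{d/2}\quad\text{for infinitely many }N.
\end{equation}
Dick, Hinrichs, Markhasin and Pillichshammer \cite{DHMPa} proved that order 2 digital sequences attain this order in $L_p$ for all finite $p$. In \cite{DHMP} they treated the BMO, exponential Orlicz, Besov and Triebel-Lizorkin norms. We reprove the four theorems of that paper, under the same numbers.

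The upper bounds in \cite{DHMP} rest on Markhasin's estimate for the Haar coefficients of order 2 digital nets \cite[Lemma~5.9]{M15}, which comes from Walsh expansions and counting in the dual net. It is transferred to sequences in \cite{DHMPa} by splitting an initial segment into digitally shifted nets. The recent work of Kritzer, Nagel and Pillichshammer \cite{KNP} relies on the same estimate. For the BMO and Orlicz norms, \cite{DHMP} then follows Bilyk and Markhasin \cite{BM}, using three ranges of levels, families of maximal rectangles and the hyperbolic Chang-Wilson-Wolff inequality. The lower bounds in smoothness zero are reduced to theorems on point sets in dimension $d+1$.

None of these steps is needed here. We use the following three observations instead.
\begin{enumerate}
\item A hat function is an average of indicator functions of sets given by simple digit conditions. This bounds all normalized Haar coefficients of $ND^N_{\Sd}$ by one constant, for all $N$ at once (Lemma~\ref{key}).
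\item The first $N$ points have $O(\log N)$ digits, so only $O((\log N)^d)$ Haar levels matter. The BMO bound is then immediate.
\item Any $2^{r-1}$ consecutive points miss at least half of the boxes in a partition into $2^r$ boxes. So a Haar level cannot be small both before and after these points are added (Lemma~\ref{average}).
\end{enumerate}
The complete proof of the BMO theorem, including the construction, is in Sections~\ref{sec:con}--\ref{sec:bmoup} and~\ref{sec:bmolow}. No result of discrepancy theory is assumed anywhere. Beyond textbook facts we quote only one embedding, Proposition~\ref{emb}, and only for the Triebel-Lizorkin norms.

Several ingredients are known. The sequence is Dick's digit interlacing \cite{D08} of a polynomial Halton-type sequence, see Tezuka \cite{T93} and Hofer \cite{H13}. Lemma~\ref{count} is an instance of the equidistribution of higher order sequences studied by Dick and Baldeaux \cite{DB}. Haar coefficients are read as integration errors of hat functions in \cite{HMOU}. The digit formula for the hat function is a form of its classical Walsh expansion, cf.\ Fine \cite{F49}. The finite length of the digit expansions is also exploited in \cite{BLPV,BM,DHMP}. Empty boxes go back to Roth, and our comparison of two segments plays the role of Proinov's additional coordinate. The main simplification comes from applying the point count to each term of the digit formula separately, with a block length adapted to that term.

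\section{Intermediate norms}

Put $\N_{-1}=\N_0\cup\{-1\}$. For $j\in\N_0$ and $m\in\D_j=\{0,\dots,2^j-1\}$ let $I_{j,m}=[m2^{-j},(m+1)2^{-j})$. The Haar function $h_{j,m}$ equals $1$ on the left half of $I_{j,m}$, $-1$ on the right half and $0$ elsewhere. In addition let $\D_{-1}=\{0\}$, $I_{-1,0}=[0,1)$ and $h_{-1,0}=\chi_{[0,1)}$.

For $\bsj\in\N_{-1}^d$ we denote by $\D_{\bsj}$, $I_{\bsj,\bsm}$ and $h_{\bsj,\bsm}$ the corresponding Cartesian and tensor products. The same convention applies to other families with bold indices. With $|\bsj|=\sum_i\max(j_i,0)$, the $2^{|\bsj|}$ boxes $I_{\bsj,\bsm}$, $\bsm\in\D_{\bsj}$, partition the cube. The functions $2^{|\bsj|/2}h_{\bsj,\bsm}$ form an orthonormal basis of $L_2([0,1)^d)$.

The dyadic product BMO seminorm is given by
\begin{equation}\label{defbmo}
\|f|\bmo^d\|^2=\sup_U\frac1{\lambda(U)}\sum_{\bsj\in\N_0^d}2^{|\bsj|}\sum_{\bsm:\,I_{\bsj,\bsm}\subseteq U}|\langle f,h_{\bsj,\bsm}\rangle|^2,
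\end{equation}
where $U$ ranges over the measurable subsets of $[0,1)^d$ of positive measure.

\begin{thm}\label{thm:bmo}
Let $d\in\N$. Every sequence $\Sd$ in $[0,1)^d$ satisfies
\[
\|D_{\Sd}^N|\bmo^d\|\gg N^{-1}(\log N)^{d/2}\quad\text{for infinitely many }N.
\]
The sequence constructed in Section~\ref{sec:con} satisfies
\[
\|D_{\Sd}^N|\bmo^d\|\ll N^{-1}(\log N)^{d/2}\quad\text{for all }N\ge2.
\]
\end{thm}

For $\beta>0$ let $\psi_\beta$ be the greatest convex minorant of $\exp(x^\beta)-1$ on $[0,\infty)$. The two functions agree for large $x$, and everywhere if $\beta\ge1$. The exponential Orlicz norm is
\[
\|f|\exp(L^\beta)\|=\inf\Big\{K>0:\int_{[0,1)^d}\psi_\beta(|f|/K)\le1\Big\}.
\]
Other Young functions that equal $\exp(x^\beta)-1$ for large $x$ give equivalent norms.

\begin{thm}\label{thm:orlicz}
The sequence constructed in Section~\ref{sec:con} satisfies
\[
\|D_{\Sd}^N|\exp(L^\beta)\|\ll N^{-1}(\log N)^{d-1/\beta}\quad\text{for all }N\ge2\text{ and }2/d\le\beta<\infty,
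\]
with a constant depending only on $d$.
\end{thm}

The range in \cite{DHMP} is $\beta\ge2/(d-1)$. At our endpoint $\beta=2/d$ the bound is sharp by \eqref{proinov}.

For Theorem~\ref{thm:orlicz} we need a martingale inequality of Rio \cite{Rio}, applied in each coordinate. We include a proof.

\begin{lem}\label{rio}
Let $p\ge2$ be an even integer. For finitely many real functions $f_{\bsj}\in\operatorname{span}\{h_{\bsj,\bsm}:\bsm\in\D_{\bsj}\}$, $\bsj\in\N_{-1}^d$, we have
\[
\Big\|\sum_{\bsj}f_{\bsj}\Big\|_p^2\le(p-1)^d\sum_{\bsj}\|f_{\bsj}\|_p^2.
\]
\end{lem}

\begin{proof}
We first show that bounded real functions with $\int f^{p-1}g=0$ satisfy
\begin{equation}\label{twopoint}
\|f+g\|_p^2\le\|f\|_p^2+(p-1)\|g\|_p^2.
\end{equation}
We may assume $\|f\|_p>0$. The polynomial $G(\theta)=\int(f+\theta g)^p$ is convex with $G'(0)=0$, hence positive. Since $2/p\le1$, H\"older's inequality gives
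\[
(G^{2/p})''\le\tfrac2p\,G^{2/p-1}G''=2(p-1)G^{2/p-1}\int(f+\theta g)^{p-2}g^2\le2(p-1)\|g\|_p^2,
\]
and \eqref{twopoint} follows from Taylor's formula.

Now let $g_\ell=\sum_{j_1=\ell}f_{\bsj}$. For $\ell\ge0$, as functions of $x_1$, the sum $g_{-1}+\dots+g_{\ell-1}$ is constant on each $I_{\ell,m}$ and $g_\ell$ has mean zero there. Repeated use of \eqref{twopoint} gives $\|\sum_\ell g_\ell\|_p^2\le(p-1)\sum_\ell\|g_\ell\|_p^2$. Apply the same argument to each $g_\ell$ in the variable $x_2$, and so on.
\end{proof}

\section{Besov and Triebel-Lizorkin spaces}

Fix a smooth, real, even function $\varphi_0$ that equals $1$ on $[-1,1]$ and vanishes outside $[-3/2,3/2]$. For $k\ge1$ put $\varphi_k(\xi)=\varphi_0(2^{-k}\xi)-\varphi_0(2^{1-k}\xi)$. Let $K_k$ be the convolution kernel with Fourier multiplier $\varphi_k$, and let $K_{\bsk}$, $\bsk\in\N_0^d$, be the tensor products. For $1\le p,q<\infty$, $s\in\R$ and a tempered distribution $g$ one sets, as in \cite{T10},
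\begin{align*}
\|g|S^s_{p,q}B(\R^d)\|&=\Big(\sum_{\bsk}2^{sq|\bsk|}\|K_{\bsk}*g\|_p^q\Big)^{1/q},\\
\|g|S^s_{p,q}F(\R^d)\|&=\Big\|\Big(\sum_{\bsk}2^{sq|\bsk|}|K_{\bsk}*g|^q\Big)^{1/q}\Big\|_p.
\end{align*}
Up to equivalence these norms do not depend on $\varphi_0$. For a distribution $f$ on the open unit cube, $\|f|S^s_{p,q}B\|$ and $\|f|S^s_{p,q}F\|$ denote their infima over all extensions $g$ of $f$. The $F$-spaces with $q=2$ are the Sobolev spaces with dominating mixed smoothness. We abbreviate
\[
\rho_{s,q}(N)=\begin{cases}N^{-1}(\log N)^{d/q}&\text{if }s=0,\\ N^{s-1}(\log N)^{(d-1)/q}&\text{if }s>0.\end{cases}
\]

\begin{thm}\label{thm:besov}
Let $1\le p,q<\infty$ and $0\le s<1/p$. Every sequence $\Sd$ in $[0,1)^d$ satisfies
\[
\|D_{\Sd}^N|S^s_{p,q}B\|\gg\rho_{s,q}(N)
\]
for infinitely many $N$, and for all $N\ge2$ if $s>0$. The sequence constructed in Section~\ref{sec:con} satisfies $\|D_{\Sd}^N|S^s_{p,q}B\|\ll\rho_{s,q}(N)$ for all $N\ge2$.
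\end{thm}

\begin{thm}\label{thm:triebel}
Let $1\le p,q<\infty$ and $0\le s<1/\min(p,q)$. Every sequence $\Sd$ in $[0,1)^d$ satisfies
\[
\|D_{\Sd}^N|S^s_{p,q}F\|\gg\rho_{s,q}(N)
\]
for infinitely many $N$, and for all $N\ge2$ if $s>0$. If $s<1/\max(p,q)$, the sequence constructed in Section~\ref{sec:con} satisfies $\|D_{\Sd}^N|S^s_{p,q}F\|\ll\rho_{s,q}(N)$ for all $N\ge2$.
\end{thm}

\begin{rem}
In the arXiv version of \cite{DHMP}, the last estimate of Theorem~3.2(ii) is printed with ``$\ge$'' for $0<s<1/\min(p,q)$, while its proof gives ``$\ll$'' for $0<s<1/\max(p,q)$. Theorem~\ref{thm:triebel} contains both statements. The upper bound cannot hold in the whole larger range. Indeed, for $d=1$ and $1/p<s<1/q$ the space consists of continuous functions, and $D^N_{\mathcal S_1}$ has a jump in $(0,1)$ unless it equals $1-x$ there.
\end{rem}

Two technical facts will be used. The first is \cite[Corollary~1.13]{M13}.

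\begin{prp}\label{emb}
For $1\le p,q<\infty$ and $s\in\R$, the spaces on the unit cube satisfy
\[
S^s_{\max(p,q),q}B\hookrightarrow S^s_{p,q}F\hookrightarrow S^s_{\min(p,q),q}B.
\]
\end{prp}

The second is a standard estimate from the theory of local means, cf.\ \cite{T10}. It replaces the Haar characterization of Besov spaces used in \cite{DHMP}. That characterization requires $s>1/p-1$, whereas the present argument also covers $p=1$, $s=0$.

Fix a smooth real function $w$ with compact support in $(0,1)$ and $\int w=1/4$. For $j\ge0$ and $m\in\D_j$ put $\eta_{j,m}(x)=w'(2^jx-m)$. Let $\delta(\bsj,\bsk)=\sum_i|j_i-k_i|$.

\begin{lem}\label{kernel}
For $\bsk\in\N_0^d$ and $1\le r\le\infty$ we have
\begin{align}
\|K_{\bsk}*h_{\bsj,\bsm}\|_1&\ll2^{-\delta(\bsj,\bsk)}2^{-|\bsj|}&&(\bsj\in\N_{-1}^d,\ \bsm\in\D_{\bsj}),\label{ker1}\\
\Big\|\sum_{\bsm\in\D_{\bsj}}|K_{\bsk}*\eta_{\bsj,\bsm}|\Big\|_r&\ll2^{-\delta(\bsj,\bsk)}&&(\bsj\in\N_0^d).\label{ker2}
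\end{align}
\end{lem}

\begin{proof}
Both sides factor over the coordinates, so let $d=1$. For $k\ge1$ we have $K_k(x)=2^{k-1}K_1(2^{k-1}x)$, and $K_1$ is a Schwartz function with integral zero. Hence $\|K_k\|_1\ll1$ and $\|K_k'\|_1\ll2^k$ for all $k$, and for $k\ge1$ the kernel $K_k$ has a primitive $\Lambda_k$ with $\|\Lambda_k\|_1\ll2^{-k}$. The case $j=-1$, $k=0$ is trivial. In the other cases we integrate by parts.

Let $k\le j$. Then $h_{j,m}$ has a primitive of $L_1$-norm at most $2^{-2j}$, and $\eta_{j,m}$ has the primitive $2^{-j}w(2^jx-m)$, supported in $I_{j,m}$. Thus
\[
\|K_k*h_{j,m}\|_1\le2^{-2j}\|K_k'\|_1,\qquad\sum_m|K_k*\eta_{j,m}|\le2^{-j}\|w\|_\infty\,|K_k'|*\chi_{[0,1)}.
\]
Let $k>j$ and $k\ge1$. The jumps of $h_{j,m}$ have total size at most $4$. Thus
\[
\|K_k*h_{j,m}\|_1\le4\|\Lambda_k\|_1,\qquad\sum_m|K_k*\eta_{j,m}|\le2^{j}\|w''\|_\infty\,|\Lambda_k|*\chi_{[0,1)}.
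\]
Since $\|f*\chi_{[0,1)}\|_r\le\|f\|_1$, both claims follow.
\end{proof}

\section{Upper bounds}

For any sequence $\Sd$ put
\[
\Delta_N=ND_{\Sd}^N,\qquad R_N(f)=\sum_{k=0}^{N-1}f(\bsx_k)-N\int_{[0,1)^d}f.
\]
Since $\Delta_N(\bsx)=R_N(\chi_{[\bszero,\bsx)})$, Fubini's theorem gives, for integrable $g$,
\begin{equation}\label{fubini}
\langle\Delta_N,g\rangle=R_N(G),\qquad\text{where }G(\bsz)=\int_{[\bsz,\bsone)}g.
\end{equation}
We write the Haar expansion of $\Delta_N$ as
\[
\Delta_N=\sum_{\bsj\in\N_{-1}^d}f_{\bsj},\qquad f_{\bsj}=\sum_{\bsm\in\D_{\bsj}}c_{\bsj,\bsm}h_{\bsj,\bsm},\qquad c_{\bsj,\bsm}=2^{|\bsj|}\langle\Delta_N,h_{\bsj,\bsm}\rangle.
\]
Let $v(y)=\max(0,\min(y,1-y))$ be the hat function. Put $v_{j,m}(z)=v(2^jz-m)$ for $j\ge0$ and $v_{-1,0}(z)=1-z$. Then $\int_z^1h_{j,m}=-2^{-j}v_{j,m}(z)$ for $j\ge0$ and $\int_z^1h_{-1,0}=v_{-1,0}(z)$. So \eqref{fubini} yields
\begin{equation}\label{coef}
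|c_{\bsj,\bsm}|=|R_N(v_{\bsj,\bsm})|.
\end{equation}

\subsection{The construction}\label{sec:con}

Fix distinct irreducible polynomials $\pi_1,\dots,\pi_{2d}\in\F_2[X]$, say of the smallest possible degrees $e_1,\dots,e_{2d}$, and put $\tau=\sum_\ell(e_\ell-1)$. To an integer $k=\sum_rk_r2^r$ with binary digits $k_r$ we attach the polynomial $k(X)=\sum_rk_rX^r$.

For each $\ell$, the polynomials $X^a\pi_\ell^b$ with $0\le a<e_\ell$ and $b\ge0$ form a basis of $\F_2[X]$ with one element of each degree. Let $\sigma_{\ell,1}(k),\sigma_{\ell,2}(k),\ldots\in\{0,1\}$ be the coordinates of $k(X)$ in this basis, in order of increasing degree. The $i$-th coordinate of $\bsx_k$ is defined by the binary expansion
\[
0.\,\sigma_{2i-1,1}(k)\,\sigma_{2i,1}(k)\,\sigma_{2i-1,2}(k)\,\sigma_{2i,2}(k)\ldots
\]
If $k<2^n$, then $\sigma_{\ell,r}(k)=0$ for $r>n$. Hence $\bsx_k\in[0,1)^d$ and
\begin{equation}\label{grid}
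\bsx_k\in2^{-2n}\Z^d\qquad\text{for }k<2^n.
\end{equation}
For the rest of Section~4, $\Sd$ is this sequence. Dyadic rationals always carry their terminating expansion.

\subsection{Auxiliary results}

\begin{lem}\label{count}
Let $u_1,\dots,u_{2d}\in\N_0$ and $E\subseteq[0,1)^d$. Suppose that membership of $\bsz$ in $E$ depends only on the first $u_{2i-1}$ odd-numbered and the first $u_{2i}$ even-numbered binary digits of $z_i$, for $i=1,\dots,d$. Then for all $N$,
\[
|R_N(\chi_E)|\le2^{\tau+u_1+\dots+u_{2d}}\lambda(E).
\]
\end{lem}

\begin{proof}
Round each $u_\ell$ up to a multiple $b_\ell e_\ell$ of $e_\ell$, and let $n=\sum_\ell b_\ell e_\ell\le\tau+\sum_\ell u_\ell$. The first $b_\ell e_\ell$ bits $\sigma_{\ell,r}(k)$ encode the residue of $k(X)$ modulo $\pi_\ell^{b_\ell}$. As $k$ runs through a block $\{\nu2^n,\dots,(\nu+1)2^n-1\}$, the polynomial $k(X)$ runs through a complete residue system modulo $\prod_\ell\pi_\ell^{b_\ell}$, because this product has degree $n$. By the Chinese remainder theorem, each pattern of the $n$ digits in question occurs exactly once in the block.

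Thus each block has exactly $2^n\lambda(E)$ points in $E$, and complete blocks contribute zero to $R_N(\chi_E)$. The last, incomplete block contributes the difference of two numbers in $[0,2^n\lambda(E)]$.
\end{proof}

\begin{lem}\label{key}
For all $N$, $\bsj\in\N_{-1}^d$ and $\bsm\in\D_{\bsj}$ we have $|c_{\bsj,\bsm}|\le2^\tau5^d$.
\end{lem}

\begin{proof}
Write $z\in[0,1)$ as $z=\sum_{r\ge1}\varepsilon_r2^{-r}$ and put $\varepsilon_0=1$. For $a\ge1$ let
\[
E_{j,m,a}=\{z\in I_{j,m}:\varepsilon_{j+1+a}\ne\varepsilon_{j+1}\}.
\]
Passing from $y$ to $1-y$ flips all binary digits, and $\min(y,1-y)$ is $y$ or $1-y$ according as the first digit of $y$ is $0$ or $1$. Therefore, at every point of $[0,1)$,
\begin{equation}\label{digit}
v_{-1,0}=\sum_{a\ge1}2^{-a}\chi_{E_{-1,0,a}},\qquad v_{j,m}=\frac12\sum_{a\ge1}2^{-a}\chi_{E_{j,m,a}}\quad(j\ge0).
\end{equation}

The set $E_{j,m,a}$ has half the measure of $I_{j,m}$ and is determined by the digits in positions $1,\dots,j+1$ and $j+1+a$. These are among the first $\lceil(j+1+a)/2\rceil$ digits of one parity and the first $\lceil(j+1)/2\rceil$ digits of the other. The two numbers add up to at most $j+2+a/2$. For the product sets, Lemma~\ref{count} therefore gives
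\[
|R_N(\chi_{E_{\bsj,\bsm,\bsa}})|\le2^{\tau+|\bsj|+2d+|\bsa|/2}\,2^{-|\bsj|-d}=2^{\tau+d+|\bsa|/2}\qquad(\bsa\in\N^d).
\]
Multiplying out the uniformly convergent series \eqref{digit} and using \eqref{coef}, we obtain
\[
|c_{\bsj,\bsm}|\le\sum_{\bsa\in\N^d}2^{-|\bsa|}\,2^{\tau+d+|\bsa|/2}=2^\tau(2+2\sqrt2)^d\le2^\tau5^d.\qedhere
\]
\end{proof}

\begin{lem}\label{sum}
For $N\ge2$ we have $\sum_{\bsj}\|f_{\bsj}\|_\infty\ll(\log N)^d$ and $\sum_{\bsj}\|f_{\bsj}\|_\infty^2\ll(\log N)^d$, where both sums run over $\N_{-1}^d$.
\end{lem}

\begin{proof}
Since $\|f_{\bsj}\|_\infty\ll1$ by Lemma~\ref{key}, it suffices to bound the first sum. Let $n=\lceil\log_2N\rceil$. The $(2n+1)^d$ levels with $\max_ij_i<2n$ contribute $\ll n^d$. On all other levels, $v_{\bsj,\bsm}$ vanishes at $\bsx_0,\dots,\bsx_{N-1}$ by \eqref{grid}, so $|c_{\bsj,\bsm}|=N\int v_{\bsj,\bsm}\le N2^{-|\bsj|}$. These levels contribute at most $Nd\,3^{d-1}2^{1-2n}\ll1$.
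\end{proof}

\begin{rem}
The same proofs apply to all the order 2 digital $(t,d)$-sequences considered in \cite{DHMP}. Their defining property is the following: a selection of rows of the generating matrices is linearly independent on the first $n$ columns whenever the two largest row indices selected from each matrix have total sum at most $2n-t$. For the digits determining $E_{\bsj,\bsm,\bsa}$ this sum is at most $2|\bsj|+2d+|\bsa|$. With $n=|\bsj|+d+\lceil(|\bsa|+t)/2\rceil$, each block of length $2^n$ therefore has exactly $2^{\lceil(|\bsa|+t)/2\rceil}$ points in that set. As above, this gives $|c_{\bsj,\bsm}|\ll2^{t/2}$. The assumption in \cite{DHMP} that column $\ell$ of each matrix vanishes below row $2\ell$ gives \eqref{grid}. Nothing else about the sequence is used below.
\end{rem}

\subsection{The proof of the upper bound in Theorem~\ref{thm:bmo}}\label{sec:bmoup}

The boxes on one level are disjoint. Hence for every $U$ and $\bsj$,
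\[
2^{|\bsj|}\sum_{\bsm:\,I_{\bsj,\bsm}\subseteq U}|\langle\Delta_N,h_{\bsj,\bsm}\rangle|^2=\sum_{\bsm:\,I_{\bsj,\bsm}\subseteq U}\lambda(I_{\bsj,\bsm})\,c_{\bsj,\bsm}^2\le\lambda(U)\|f_{\bsj}\|_\infty^2.
\]
Summing over $\bsj$ with Lemma~\ref{sum} gives $\|\Delta_N|\bmo^d\|^2\ll(\log N)^d$.\qed

\subsection{The proof of Theorem~\ref{thm:orlicz}}

By Lemma~\ref{sum} the series $\sum f_{\bsj}$ converges uniformly and $\|\Delta_N\|_\infty\ll(\log N)^d$. By Lemmas~\ref{rio} and~\ref{sum} there is $C_1=C_1(d)$ such that
\[
\int|\Delta_N|^{2r/d}\le\|\Delta_N\|_{2r}^{2r/d}\le(C_1r\log N)^r\qquad\text{for all }r\in\N.
\]
Put $M=C\log N$, where $C=C(d)\ge\max(1,2eC_1)$ is so large that $\|\Delta_N\|_\infty\le M^d$. For $\beta\ge2/d$ we have, almost everywhere,
\[
\Big(\frac{|\Delta_N|}{M^{d-1/\beta}}\Big)^\beta=M\Big(\frac{|\Delta_N|}{M^d}\Big)^\beta\le M\Big(\frac{|\Delta_N|}{M^d}\Big)^{2/d}=\frac{|\Delta_N|^{2/d}}M.
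\]
The exponential series and $r!\ge(r/e)^r$ now give
\[
\int\psi_\beta\Big(\frac{|\Delta_N|}{M^{d-1/\beta}}\Big)\le\sum_{r\ge1}\frac{(C_1r\log N)^r}{r!\,M^r}\le\sum_{r\ge1}2^{-r}=1.
\]
Thus $\|\Delta_N|\exp(L^\beta)\|\le M^{d-1/\beta}\le C^d(\log N)^{d-1/\beta}$.\qed

\subsection{The proof of the upper bounds in Theorems~\ref{thm:besov} and~\ref{thm:triebel}}

Extend $\Delta_N$ and the $f_{\bsj}$ by zero to $\R^d$, and put $\mu_{\bsj}=\min(1,N2^{-|\bsj|})$. The $v_{\bsj,\bsm}$ are nonnegative and $\sum_{\bsm}v_{\bsj,\bsm}\le1$ on the cube, so \eqref{coef} gives $\sum_{\bsm}|c_{\bsj,\bsm}|\le2N$. Together with Lemma~\ref{key} this shows that $2^{-|\bsj|}\sum_{\bsm}|c_{\bsj,\bsm}|\ll\mu_{\bsj}$. By \eqref{ker1} and Lemma~\ref{key},
\[
\|K_{\bsk}*f_{\bsj}\|_1\ll2^{-\delta(\bsj,\bsk)}\mu_{\bsj},\qquad\|K_{\bsk}*f_{\bsj}\|_\infty\le\|K_{\bsk}\|_1\|f_{\bsj}\|_\infty\ll1.
\]
Using $\|g\|_p^p\le\|g\|_1\|g\|_\infty^{p-1}$ and $|\bsk|\le|\bsj|+\delta(\bsj,\bsk)$, we get
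\[
2^{s|\bsk|}\|K_{\bsk}*\Delta_N\|_p\ll\sum_{\bsj}2^{-(1/p-s)\delta(\bsj,\bsk)}\,2^{s|\bsj|}\mu_{\bsj}^{1/p}.
\]
As $s<1/p$, the right-hand side is a convolution on $\Z^d$ with a summable kernel. Young's inequality gives
\[
\|\Delta_N|S^s_{p,q}B\|^q\ll\sum_{\bsj}2^{sq|\bsj|}\mu_{\bsj}^{q/p}\ll\sum_{r\ge0}(r+1)^{d-1}2^{sqr}\min(1,N2^{-r})^{q/p}.
\]
The terms with $2^r>N$ add up to $\ll N^{sq}(\log N)^{d-1}$, again because $s<1/p$. The sum of the remaining terms obeys the same bound if $s>0$, and is $\ll(\log N)^d$ if $s=0$. This is the upper bound in Theorem~\ref{thm:besov}. The first embedding in Proposition~\ref{emb} yields the upper bound in Theorem~\ref{thm:triebel}.\qed

\section{Lower bounds}

From now on $\Sd$ is an arbitrary sequence in $[0,1)^d$. Formulas \eqref{fubini} and \eqref{coef} remain valid.

\subsection{The proof of the lower bound in Theorem~\ref{thm:bmo}}\label{sec:bmolow}

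Let $u$ be a continuous function that vanishes outside $(0,1)$ and has integral $1/4$. We will take $u=v$ here and $u=w$ in the next subsection. Put $u_{j,m}(z)=u(2^jz-m)$ and
\[
A_{\bsj}(N)=2^{-|\bsj|}\sum_{\bsm\in\D_{\bsj}}|R_N(u_{\bsj,\bsm})|\qquad(\bsj\in\N_0^d,\ N\in\N_0).
\]

\begin{lem}\label{average}
Let $\gamma=2^{-2d-3}$.
\begin{enumerate}
\item[(i)] If $H\in\N$ and $2H\le2^{|\bsj|}$, then $A_{\bsj}(N)+A_{\bsj}(N+H)\ge4\gamma H2^{-|\bsj|}$ for all $N\in\N_0$.
\item[(ii)] For every $n\in\N$ there is an $N$ with $2^n<N\le2^{n+1}$ such that
\[
\sum_{\bsj\in\N_0^d}A_{\bsj}(N)^q\ge\gamma^q\,\frac{n^d}{d!}\qquad\text{for all }q\ge1.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) At least half of the boxes $I_{\bsj,\bsm}$ contain none of the points $\bsx_N,\dots,\bsx_{N+H-1}$. For each such box,
\[
R_N(u_{\bsj,\bsm})-R_{N+H}(u_{\bsj,\bsm})=H\int u_{\bsj,\bsm}=8\gamma H2^{-|\bsj|}.
\]
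The triangle inequality gives the claim.

(ii) Let $J=\{\bsj\in\N_0^d:1\le|\bsj|\le n\}$, so that $\#J=\binom{n+d}d-1\ge n^d/d!$. Fix $\bsj\in J$ and put $H=2^{|\bsj|-1}$. Since $2H$ divides $2^n$, the integers in $(2^n,2^{n+1}]$ split into pairs $\{N,N+H\}$. By (i), the mean of $A_{\bsj}(N)$ over these integers is at least $\gamma$. This holds for each $\bsj\in J$, so for at least one of these $N$ the mean of $A_{\bsj}(N)$ over $\bsj\in J$ is at least $\gamma$. For this $N$, Jensen's inequality gives $\sum_{\bsj\in J}A_{\bsj}(N)^q\ge\gamma^q\,\#J$.
\end{proof}

Take $u=v$, and take $U=[0,1)^d$ in \eqref{defbmo}. By \eqref{coef} and the Cauchy-Schwarz inequality,
\[
\|\Delta_N|\bmo^d\|^2\ge\sum_{\bsj\in\N_0^d}2^{-|\bsj|}\sum_{\bsm\in\D_{\bsj}}c_{\bsj,\bsm}^2\ge\sum_{\bsj\in\N_0^d}A_{\bsj}(N)^2.
\]
By Lemma~\ref{average}(ii), this is $\gg(\log N)^d$ for some $N$ in every interval $(2^n,2^{n+1}]$.\qed

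\subsection{The proof of the lower bounds in Theorems~\ref{thm:besov} and~\ref{thm:triebel}}

Take $u=w$, and let $g\in S^s_{p,q}B(\R^d)$ be any extension of $\Delta_N$. The functions $\eta_{\bsj,\bsm}$ are smooth with compact support in the open cube, so \eqref{fubini} gives
\[
\langle g,\eta_{\bsj,\bsm}\rangle=\langle\Delta_N,\eta_{\bsj,\bsm}\rangle=(-1)^d2^{-|\bsj|}R_N(u_{\bsj,\bsm}).
\]
We have $\sum_k\varphi_k=1$, and $\varphi_k\varphi_\ell=0$ for $|k-\ell|\ge2$. Hence $g=\sum_{\bsk}\sum_{\bsl\sim\bsk}K_{\bsl}*K_{\bsk}*g$ as a tempered distribution, where $\bsl\sim\bsk$ means $\bsl\in\N_0^d$ and $\max_i|\ell_i-k_i|\le1$. The kernels are even. By H\"older's inequality and \eqref{ker2}, with $r$ the exponent conjugate to $p$,
\[
A_{\bsj}(N)=\sum_{\bsm}|\langle g,\eta_{\bsj,\bsm}\rangle|\le\sum_{\bsk}\sum_{\bsl\sim\bsk}\int_{\R^d}|K_{\bsk}*g|\sum_{\bsm}|K_{\bsl}*\eta_{\bsj,\bsm}|\ll\sum_{\bsk}2^{-\delta(\bsj,\bsk)}\|K_{\bsk}*g\|_p.
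\]
Multiply by $2^{s|\bsj|}\le2^{s|\bsk|+s\delta(\bsj,\bsk)}$. Since $s<1$, Young's inequality on $\Z^d$ applies again. Taking the infimum over $g$, we obtain
\begin{equation}\label{low}
\sum_{\bsj\in\N_0^d}2^{sq|\bsj|}A_{\bsj}(N)^q\ll\|\Delta_N|S^s_{p,q}B\|^q.
\end{equation}

If $s=0$, Lemma~\ref{average}(ii) shows that the left-hand side of \eqref{low} is $\gg(\log N)^d$ for infinitely many $N$.

If $s>0$, let $N\ge2$ be arbitrary and choose $n$ with $2N\le2^n<4N$. Since $A_{\bsj}(0)=0$, Lemma~\ref{average}(i), applied to the segments of lengths $0$ and $N$, gives $A_{\bsj}(N)\ge\gamma$ whenever $|\bsj|=n$. There are $\binom{n+d-1}{d-1}$ such $\bsj$, so the left-hand side of \eqref{low} is $\gg N^{sq}(\log N)^{d-1}$.

This proves the lower bound in Theorem~\ref{thm:besov}. The second embedding in Proposition~\ref{emb} yields the lower bound in Theorem~\ref{thm:triebel}.\qed

\end{document}
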